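\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\an}{\mathrm{an}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Bernoulli Property in Non-Archimedean Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equilibrium measure of a rational self-map of large topological degree on a projective variety over a non-Archimedean field $k$. We prove that its natural extension is Bernoulli, in every dimension and every characteristic. The map itself is isomorphic to a uniform one-sided shift exactly when its local degree is almost everywhere constant. As a consequence, we settle the non-Archimedean form of a conjecture of Freire, Lopes, Ma\~n\'e and Lyubich: all rational functions over $k$ are one-sided Bernoulli if and only if $k$ has residue characteristic zero.
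\end{abstract}

\maketitle

\section{Introduction}

Freire, Lopes and Ma\~n\'e \cite{FLM} and Lyubich \cite{Ly} conjectured that a complex rational function of degree $d$, with its equilibrium measure, is isomorphic to the uniform one-sided shift on $d$ symbols. Ma\~n\'e proved this for an iterate \cite{Ma}, and Heicklen and Hoffman proved the conjecture \cite{HH}. Briend obtained the Bernoulli property for endomorphisms of complex projective space \cite{Br}. In this article we determine what is true over a non-Archimedean field.

Let $k$ be a complete, algebraically closed, nontrivially valued non-Archimedean field. A rational function over $k$ has an equilibrium measure on the Berkovich line \cite{BR,FR1}. Favre and Rivera-Letelier showed that it is exponentially mixing and satisfies a central limit theorem \cite{FR1}. To our knowledge, the Bernoulli property has been available only for maps with an explicit symbolic description, such as the piecewise affine examples of \cite{FR1,FR2}. One difficulty is that the measure may charge the ramification locus, so that a typical point need not have $d$ distinct preimages. For the same reason, shifts with unequal weights must be allowed.

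Our results hold in any dimension. Let $X$ be a projective variety of dimension $N\ge1$ over $k$, with a very ample line bundle $H$, and let $f:X\dashrightarrow X$ be a dominant rational map. Write $d=[k(X):f^*k(X)]$, and set
\[
\delta_n=p_1^*H\cdot(p_2^*H)^{N-1},
\]
where $p_1,p_2$ are the projections from the graph of $f^n$. We say that $f$ has \textbf{large topological degree} if $\limsup\delta_n^{1/n}<d$. This class contains all rational functions of degree at least~2, and all polarized endomorphisms. We write $m_f$ for the local degree of $f$ on the Berkovich space $X^\an$; see \S\ref{Sec: fibers} for this notion and for divisorial points.

A measure-preserving map is \textbf{one-sided Bernoulli} if it is isomorphic to the shift on $\{1,\dots,r\}^\NN$ with independent, identically distributed coordinates. It is \textbf{Bernoulli} if its natural extension is isomorphic to the corresponding two-sided shift. In both cases we permit $r=1$.

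\begin{thmA}
Let $f:X\dashrightarrow X$ have large topological degree. For each divisorial point $x$, the measures $d^{-n}(f^n)^*\delta_x$ converge weakly to a probability measure $\mu_f$ that does not depend on $x$. The system $(f,\mu_f)$ is a factor of the uniform one-sided shift on $d$ symbols. It is Bernoulli, with entropy $\int\log(d/m_f)\,d\mu_f$.
\end{thmA}

\begin{remark}
For a polarized endomorphism, $\mu_f$ is the canonical measure of Chambert-Loir \cite{CL}; see Proposition~\ref{Prop: polarized}. On the projective line it is the usual equilibrium measure. The support of $\mu_f$ is always metrizable, although $X^\an$ need not be.
\end{remark}

Entropy classifies natural extensions in this setting, but it does not classify the maps themselves. For uniform shifts, the local degree is the only obstruction.

\begin{thmB}
Let $f:X\dashrightarrow X$ have large topological degree. Then $(f,\mu_f)$ is isomorphic to the uniform one-sided shift on $r$ symbols if and only if $m_f=d/r$ almost everywhere.
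\end{thmB}

A rational function is \textbf{tame} if its ramification locus $\{m_f>1\}$ lies in a finite subtree of the Berkovich line. In residue characteristic zero, every rational function is tame. Theorem~B and the rigidity theorem of \cite{FR2} give a full description of the tame case. The affine Bernoulli maps that appear in it are recalled in \S\ref{Sec: tame}.

\begin{thmC}
Every tame rational function $f\in k(z)$ of degree $d\ge2$ is one-sided Bernoulli. The shift has one symbol if $f$ has potential good reduction. It has weights $d_1/d,\dots,d_r/d$ if $f$ is affine Bernoulli with slopes $d_1,\dots,d_r$. In all other cases it is the uniform shift on $d$ symbols.
\end{thmC}

Neither tameness nor the restriction to dimension one can be removed.

\begin{thmD}
\leavevmode
\begin{enumerate}
\item If $k$ has residue characteristic $p>0$, some polynomial of degree $p^2+p$ over $k$ is not one-sided Bernoulli.
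\item For every $k$, some rational self-map of $\PP^1\times\PP^1$ of large topological degree is not one-sided Bernoulli.
\end{enumerate}
\end{thmD}

We code $\mu_f$ by following a tree of lifted paths. In complex dynamics this is the geometric coding tree of Przytycki \cite{Pr}, which Dupont extended to higher dimensions \cite{Du}. As in the work of Briend and Duval \cite{BD} and Guedj \cite{Gue}, lifted paths are controlled by the degrees of the preimages of a curve. Those arguments depend on unramified inverse branches, which we may not have. The new ingredient is an energy estimate, Proposition~\ref{Prop: energy}, that treats all lifts at once with their multiplicities. It makes no distinction between unramified, wild and inseparable branches. The passage from the coding to isomorphisms uses the theorems of Ornstein \cite{Or} and of Hoffman and Rudolph \cite{HR}.

\section{Fibers and preimage trees}
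\label{Sec: fibers}

This section sets up the space on which the coding takes its values. We first discuss local degrees, then reduce to a metrizable subset of $X^\an$, and finally introduce preimage trees.

\begin{convention}
Until \S\ref{Sec: Examples}, the map $f:X\dashrightarrow X$ has large topological degree. We write $K=k(X)$ and $A=\{1,\dots,d\}$, and $\HH(x)$ is the completed residue field of a point $x$. We fix $\theta<1$ with $\delta_n=O(\theta^nd^n)$.
\end{convention}

\subsection{Local degrees}

Choose dense affine open sets $U,V\subset X$ such that $f:V\to U$ is finite and flat of degree $d$. The points of $V^\an$ over $y\in U^\an$ correspond to the local factors of the algebra $\OO(V)\otimes_{\OO(U)}\HH(y)$. The \textbf{local degree} $m_f(x)$ is the dimension of the factor that corresponds to $x$. A family $(x_a)_{a\in A}$ \textbf{lists the fiber} over $y$ if it consists of the points $x$ over $y$, each repeated $m_f(x)$ times. In that case $f^*\delta_y=\sum_a\delta_{x_a}$.

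By a \textbf{field of definition} we mean a countable, algebraically closed, nontrivially valued subfield $\ell\subset k$ over which $X,f,U,V$ are defined. Let $X_\ell$ be the model over $\ell$, and let $K_\ell\subset K$ be its function field, which is countable. Write $X^\circ$ for the set of points of $X^\an$ lying over the generic point of $X_\ell$. Then $X^\circ\subset U^\an\cap V^\an$, and $X^\circ$ is stable under $f$ and under taking fibers.

\begin{lem}
\label{Lem: limits}
Suppose that $y_i\to y$ in $X^\circ$, that $(x_{i,a})_{a\in A}$ lists the fiber over $y_i$, and that $x_{i,a}\to x_a$ in $X^\circ$ for each $a$. Then $(x_a)_{a\in A}$ lists the fiber over $y$.
\end{lem}

\begin{proof}
Each $x_a$ lies over $y$ by continuity. Let $g\in\OO(V)$. Its absolute values on a fiber, counted with local degrees, are those of the roots of its characteristic polynomial over $\OO(U)$. By the Newton polygon, they vary continuously with the base point. So the multiset $\{|g(x_a)|\}_a$ is the multiset of absolute values of $g$ on the fiber over $y$.

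Now fix $x$ in that fiber. Approximating its idempotent and clearing denominators, we find $g$ whose absolute value is larger at $x$ than at the other points of the fiber. It follows that $x_a=x$ for exactly $m_f(x)$ indices.
\end{proof}

\subsection{A metrizable model}

A point of $X^\an$ is \textbf{divisorial} if it is an absolute value on $K$ that restricts to the Gauss norm on $k(t_1,\dots,t_N)$, for some transcendence basis $t_1,\dots,t_N$ of $K/k$. A given Gauss norm has only finitely many extensions to $K$. Divisorial points lie in $X^\circ$ for every $\ell$, and their preimages are divisorial.

It will be convenient to measure functions on the scale $\psi=\operatorname{arcsinh}$. We use only two facts: $\psi$ is a homeomorphism of $\RR$, and
\[
\int_\RR\psi'(r)^2\,dr=\pi<\infty .
\]
When $|g(x)|$ is defined and nonzero, we set $\langle g\rangle(x)=\psi(\log|g(x)|)$.

\begin{lem}
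\label{Lem: metrizable}
Let $S$ be a countable set of divisorial points. For every sufficiently large field of definition $\ell$, there is a compact metrizable set $Z\subset X^\an$ containing $S$ such that the functions $\langle g\rangle$, $g\in K_\ell^\times$, map $Z\cap X^\circ$ homeomorphically onto a closed subset of $\RR^{K_\ell^\times}$.
\end{lem}

\begin{proof}
The completion $\hat\ell$ is algebraically closed. By a theorem of Poineau \cite[\S3]{Po}, the tensor product norm on $\HH(x')\widehat\otimes_{\hat\ell}k$ is multiplicative for each $x'\in X_{\hat\ell}^\an$, and these norms define a continuous section $s$ of the projection $X^\an\to X_{\hat\ell}^\an$. Let $Z$ be the image of $s$. It is compact and metrizable, because $\ell$ is countable. The section identifies $Z\cap X^\circ$ with the space of absolute values on $K_\ell$ that extend the one on $\ell$, under pointwise convergence. This gives the assertion about the functions $\langle g\rangle$.

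For each $x\in S$, choose $t_1,\dots,t_N$ as in the definition of a divisorial point. Take $\ell$ so large that $K_\ell$ contains the $t_i$ and distinguishes the finitely many extensions of their Gauss norm to $K$. Let $x'$ be the projection of $x$. The monomials in the $t_i$ are orthonormal in $\HH(x')$, and they remain so in the tensor product. Thus $s(x')$ is an extension of the same Gauss norm. It agrees with $x$ on $K_\ell$, so $x=s(x')\in Z$.
\end{proof}

\subsection{Preimage trees}

We regard the set $A^*$ of finite words as a rooted tree in which the children of $w$ are the words $aw$, $a\in A$.

\begin{define}
A \textbf{preimage tree} of $x\in X^\circ$ is a family $(x_w)_{w\in A^*}$ such that $x_\varnothing=x$ and such that $(x_{aw})_{a\in A}$ lists the fiber over $x_w$ for every $w$.
\end{define}

For any preimage tree we have $(f^n)^*\delta_x=\sum_{|w|=n}\delta_{x_w}$. Two lists of one fiber differ by a permutation. So if a tree automorphism matches two preimage trees of $x$ down to level $n$, it can be extended to match them down to level $n+1$.

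\section{An energy estimate for preimage trees}
\label{Sec: energy}

The purpose of this section is to show that the preimage trees of two divisorial points can be labeled so that most pairs of corresponding points are close.

\begin{prop}
\label{Prop: energy}
Let $x,y\in X^\an$ be divisorial. There are preimage trees $(x_w)$ of $x$ and $(y_w)$ of $y$ with the following property. For each $g\in K^\times$ there is a constant $C_g$ such that
\[
\sum_{|w|=n}\big|\langle g\rangle(x_w)-\langle g\rangle(y_w)\big|^2\le C_g\,\delta_n\qquad(n\ge0).
\]
\end{prop}

\subsection{Lifts of an arc}

Let $\Omega$ be a complete algebraically closed extension of $k$. We need the structure of a finite morphism $\phi:C'\to C$ of smooth projective connected $\Omega$-curves, not necessarily separable \cite[\S4]{ABBR}. Any prescribed finite subgraphs with type~II vertices in $C^\an$ and $C'^\an$ are contained in skeleta $\Gamma$ and $\Gamma'=\phi^{-1}(\Gamma)$, and $\Gamma'\to\Gamma$ is a finite harmonic morphism of metric graphs. In particular, after subdivision:
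\begin{itemize}
\item each edge of $\Gamma'$ maps homeomorphically onto an edge of $\Gamma$, with lengths stretched by a positive integer;
\item the stretch factors over any edge of $\Gamma$ sum to $\deg\phi$;
\item each edge at $\phi(\xi)$ is the image of an edge at $\xi$, so arcs can be lifted from any starting point.
\end{itemize}
For a rational function $h$ on a curve, $\deg h$ is its degree as a map to $\PP^1$.

\begin{lem}
\label{Lem: arc}
Suppose that the extension $F'/F$ of function fields defined by $\phi$ is normal, with automorphism group $G$. Let $\gamma:[0,L]\to C^\an$ be an arc between type~II points, parameterized by length. Choose a lift of $\gamma$, and write $|\cdot|_s$ for the absolute value on $F'$ that it defines at time $s$. Then for every $h\in F'^\times$,
\[
\frac1{\#G}\sum_{\tau\in G}\int_0^L\Big|\frac{d}{ds}\psi(\log|\tau h|_s)\Big|^2ds\le\frac{\pi\deg h}{[F':F]}.
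\]
\end{lem}

\begin{proof}
Let $T$ be the preimage of the arc. It is a finite graph, with length element $du$. Subdivide the arc so that the preimage of each open piece $I$ is a disjoint union of edges. Since $F'/F$ is normal, $G$ permutes these edges transitively. If there are $r$ of them, they all have the same stretch factor $m$, and $rm=[F':F]$. On each of them $ds=m\,du$. Hence the contribution of $I$ to the left side is
\[
\frac1r\sum_{e\text{ over }I}\frac1m\int_e\Big|\frac{d\langle h\rangle}{du}\Big|^2du .
\]
The left side therefore equals $[F':F]^{-1}\int_T|d\langle h\rangle/du|^2du$.

We may assume that $h$ is nonconstant, and we now view it as a finite morphism to $\PP^1$. The function $\log|z|$ is locally constant off the axis joining $0$ to $\infty$, and it is a length parameter along the axis. After a further subdivision, each edge of $T$ either contributes nothing or maps onto an interval $J$ of the axis, with some stretch factor $n$. In the second case it contributes $n\int_J\psi'(r)^2dr$. The stretch factors over a general point of the axis sum to at most $\deg h$. So the total is at most $\pi\deg h$.
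\end{proof}

\subsection{The proof of Proposition~\ref{Prop: energy}}

We may assume that $x\ne y$. The argument has four steps.

\medskip
\noindent\textbf{Step 1:} An arc from $x$ to $y$. Choose $\Omega$ containing isometric copies of $\HH(x)$ and $\HH(y)$. These embeddings define points $P,Q\in X(\Omega)$ over $x$ and $y$. There is an irreducible curve $B\subset X_\Omega$ through $P$ and $Q$ \cite[\S6]{Mu}. Let $C$ be its normalization and $F$ its function field. Since $P$ lies over the generic point of $X$, so does the generic point of $B$. We obtain a $k$-embedding $j:K\to F$.

We claim that the projection $C^\an\to X^\an$ is constant, equal to $x$, near any point above $P$. Let $t_1,\dots,t_N$ be as in the definition of $x$. On the open set where $|t_i-t_i(P)|<1$ for all $i$, the reductions of the $t_i$ are those of the $t_i(P)$. They are algebraically independent over the residue field of $k$. This open set therefore maps into the finite set of extensions of the Gauss norm, and the claim follows by continuity.

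The same holds for $Q$. So there is an arc $\gamma:[0,L]\to C^\an$ whose endpoints are type~II points projecting to $x$ and $y$.

\medskip
\noindent\textbf{Step 2:} The trees. We define embeddings $j_w:K\to\overline F$ recursively. Set $j_\varnothing=j$. Let $(j_{aw})_{a\in A}$ run over the embeddings $j'$ with $j'\circ f^*=j_w$, each repeated as many times as the inseparable degree of $f$. Let $F_n$ be the field generated by $F$ and the $j_w(K)$ with $|w|\le n$, and let $C_n$ be its smooth projective curve. The extension $F_n/F$ is finite and normal, and its automorphism group permutes the multiset $\{j_w\}_{|w|=n}$.

Lift $\gamma$ successively to $C_1^\an,C_2^\an,\dots$. For each $s\in[0,L]$ this gives an absolute value $|\cdot|_s$ on $\bigcup F_n$. Define points of $X^\an$ by
\[
|g(x_w)|=|j_wg|_0,\qquad|g(y_w)|=|j_wg|_L\qquad(g\in K).
\]
These are preimage trees of $x$ and $y$. Indeed, after the algebra of the fiber over $x_w$ is extended to a complete algebraically closed field containing $j_w(K)$, its local factors are indexed by the embeddings $j'$. Each factor has dimension equal to the inseparable degree.

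\medskip
\noindent\textbf{Step 3:} A degree bound. We claim that
\begin{equation}
\label{Eq: degree}
\sum_{|w|=n}\frac{\deg(j_wg)}{[F_n:F]}\le c_g\,\delta_n ,
\end{equation}
with $c_g$ independent of $n$. Write $g$ as a quotient of two sections of $H^{\otimes b}$. The embedding $j_w$ defines a morphism $\phi_w:C_n\to X_\Omega$, and $\deg(j_wg)\le b\deg\phi_w^*H$. Let $B_n$ be the 1-cycle on $X_\Omega$ associated with the scheme-theoretic fiber of $f^n$ over the generic point of $B$. Then
\[
\sum_{|w|=n}(\phi_w)_*[C_n]=[F_n:F]\,B_n .
\]
So the left side of \eqref{Eq: degree} is at most $b\,(H\cdot B_n)$.

The variety $X_\Omega$ is smooth at the generic point of $B$. For some $e$, there are sections $s_1,\dots,s_{N-1}$ of $H^{\otimes e}$ on $X_\Omega$ that form a regular system of parameters there. As $f^n$ is finite and flat over that point, the sections $p_2^*s_i$ form a regular sequence at each generic point of $B_n$ on the graph of $f^n$, and they cut out $B_n$ there. Intersect the graph with their divisors one at a time. At each stage, discard the components that contain no generic point of $B_n$. Because $p_1^*H$ and $p_2^*H$ are nef, discarding can only decrease the intersection number with the remaining classes. Thus $H\cdot B_n\le e^{N-1}\delta_n$, which proves the claim.

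\medskip
\noindent\textbf{Step 4:} Conclusion. By the Cauchy--Schwarz inequality,
\[
\sum_{|w|=n}\big|\langle g\rangle(x_w)-\langle g\rangle(y_w)\big|^2\le L\sum_{|w|=n}\int_0^L\Big|\frac{d}{ds}\psi(\log|j_wg|_s)\Big|^2ds .
\]
The sum on the right is unchanged when every $j_w$ is replaced by $\tau j_w$, for an automorphism $\tau$ of $F_n/F$. We average over $\tau$ and apply Lemma~\ref{Lem: arc} to each $h=j_wg$. By \eqref{Eq: degree}, the right side is at most $\pi Lc_g\delta_n$. \qed

\section{Coding the equilibrium measure}
\label{Sec: coding}

We now build the factor map and prove Theorem~A. The last subsection identifies $\mu_f$ for polarized endomorphisms.

\begin{convention}
We write $\sigma$ for the shift on $A^\NN$ and $\beta$ for the uniform product measure. The word formed by the first $n$ letters of $\omega\in A^\NN$ is $\omega|n$.
\end{convention}

\subsection{The coding map}

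Fix a divisorial point $x$. Choose $\ell$ and $Z$ by Lemma~\ref{Lem: metrizable}, with $S$ containing all iterated preimages of $x$.

\begin{prop}
\label{Prop: coding}
There are a preimage tree $(z_w)$ of $x$ and a Borel set $\Sigma=\sigma^{-1}\Sigma\subset A^\NN$ of full measure such that, for every $\omega\in\Sigma$:
\begin{enumerate}
\item the limit $\Phi(\omega)=\lim_nz_{\omega|n}$ exists in $Z\cap X^\circ$;
\item $(\Phi(a\omega))_{a\in A}$ lists the fiber over $\Phi(\omega)$.
\end{enumerate}
In particular, $f\circ\Phi=\Phi\circ\sigma$.
\end{prop}

\begin{proof}
Let $(x^b)_{b\in A}$ list the fiber over $x$. For each $b$, Proposition~\ref{Prop: energy} provides preimage trees $(u^b_w)$ of $x$ and $(v^b_w)$ of $x^b$. We construct $(z_w)$ and tree automorphisms $\alpha_b$ together, one level at a time, so that
\begin{equation}
\label{Eq: recursion}
z_w=u^b_{\alpha_b(w)}\qquad\text{and}\qquad z_{wb}=v^b_{\alpha_b(w)} .
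\end{equation}
Begin with $z_\varnothing=x$ and $z_b=x^b$. Suppose that $z$ is a preimage tree down to level $n\ge1$, and that each $\alpha_b$ is defined down to level $n-1$. Extend $\alpha_b$ to level $n$ so that the first equation holds. Then use the second equation to define $z$ on level $n+1$. If $|w|=n-1$, the points $z_{awb}=v^b_{\alpha_b(aw)}$, $a\in A$, list the fiber over $v^b_{\alpha_b(w)}=z_{wb}$. So $z$ is a preimage tree down to level $n+1$.

Let $g\in K_\ell^\times$. From \eqref{Eq: recursion} and Proposition~\ref{Prop: energy} we get
\[
\int\big|\langle g\rangle(z_{\omega|n+1})-\langle g\rangle(z_{\omega|n})\big|^2d\beta(\omega)=O(\delta_n/d^n)=O(\theta^n).
\]
Hence $\langle g\rangle(z_{\omega|n})$ converges in $\RR$ for almost every $\omega$. As $K_\ell$ is countable, Lemma~\ref{Lem: metrizable} shows that (1) holds on a Borel set $\Sigma_0$ of full measure.

Let $\Sigma$ consist of those $\omega$ for which $w\,\sigma^n\omega\in\Sigma_0$ for all $w\in A^*$ and $n\ge0$. This set has full measure and is completely invariant. For $\omega\in\Sigma$, the points $z_{a(\omega|n)}$ list the fiber over $z_{\omega|n}$. Now (2) follows from Lemma~\ref{Lem: limits}.
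\end{proof}

Set $\mu_f=\Phi_*\beta$. It is an invariant measure carried by $Z$. By (2), the conditional probability of a point $y$, given $f(y)$, is
\begin{equation}
\label{Eq: conditional}
m_f(y)/d .
\end{equation}
The function $m_f$ is $\mu_f$-measurable, since $m_f(\Phi(\omega))$ counts the letters $a$ with $\Phi(a\,\sigma\omega)=\Phi(\omega)$.

\subsection{The proof of Theorem~A}
\leavevmode

\medskip
\noindent\textbf{Step 1:} Convergence. The law of $z_{\omega|n}$ is $d^{-n}(f^n)^*\delta_x$, so these measures converge weakly to $\mu_f$. In particular, $\mu_f$ does not depend on $\ell$ or on the labeling.

Let $y$ be another divisorial point. Enlarge $S$ to include its iterated preimages, and take the trees $(x_w)$ and $(y_w)$ of Proposition~\ref{Prop: energy}. For a uniformly chosen word $w$ of length $n$, the difference $\langle g\rangle(x_w)-\langle g\rangle(y_w)$ tends to zero in probability, for each $g\in K_\ell^\times$. By Lemma~\ref{Lem: metrizable}, the laws of $x_w$ and $y_w$ have the same limit.

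\medskip
\noindent\textbf{Step 2:} The Bernoulli property. The map $\Phi$ makes $(f,\mu_f)$ a factor of $(\sigma,\beta)$. Its natural extension is then a factor of the two-sided shift on $d$ symbols. Every factor of a two-sided Bernoulli shift is Bernoulli, by Ornstein's theorem \cite{Or}.

\medskip
\noindent\textbf{Step 3:} The entropy. Put $h_0=\int\log(d/m_f)\,d\mu_f$, and write $\mathsf H$ for Shannon entropy. Let $\mathcal B$ be the Borel $\sigma$-algebra of $Z$. For any finite Borel partition $\mathcal P$ we have $h(f,\mathcal P)\ge\mathsf H(\mathcal P\mid f^{-1}\mathcal B)$. Along an increasing generating sequence of partitions, the right side tends to $h_0$, by \eqref{Eq: conditional}. So the entropy is at least $h_0$.

For the reverse inequality, choose independent random elements $\omega,\omega'$ with law $\beta$, and independent uniform letters $a_1,a_2,\dots$. Set
\[
Y_i=\Phi(a_i\cdots a_1\omega),\qquad Y_i'=\Phi(a_i\cdots a_1\omega').
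\]
Let $\xi$ and $\xi'$ record the atoms of $\mathcal P$ visited by $Y_1,\dots,Y_n$ and by $Y_1',\dots,Y_n'$. A measurable function on $A^\NN$ is a limit in probability of functions of the first $i$ letters. So the probability that $Y_i$ and $Y_i'$ lie in different atoms tends to zero. Fano's inequality then gives $\mathsf H(\xi'\mid\xi)=o(n)$.

Given $\omega,Y_1,\dots,Y_{i-1}$, the point $Y_i$ is distributed on the fiber over $Y_{i-1}$ according to \eqref{Eq: conditional}. Thus $\mathsf H(\xi\mid\omega)\le nh_0$. Since $\xi'$ is independent of $\omega$,
\[
\mathsf H\Big(\bigvee_{i<n}f^{-i}\mathcal P\Big)=\mathsf H(\xi')=\mathsf H(\xi'\mid\omega)\le\mathsf H(\xi\mid\omega)+\mathsf H(\xi'\mid\xi)\le nh_0+o(n).
\]
Hence $h(f,\mathcal P)\le h_0$ for every $\mathcal P$. \qed

\begin{remark}
\label{Rem: subvarieties}
Any given proper subvariety is defined over some field of definition $\ell$, and $\mu_f$ is carried by the corresponding set $X^\circ$. So $\mu_f$ charges no proper subvariety.
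\end{remark}

\subsection{Polarized endomorphisms}

Suppose that $f$ is a morphism with $f^*H\cong H^{\otimes q}$ and $q\ge2$. Then $d=q^N$ and $\delta_n=q^{n(N-1)}H^N$, so $f$ has large topological degree.

\begin{prop}
\label{Prop: polarized}
In this case $\mu_f$ is the normalized Chambert-Loir measure of the canonical metric on $H$.
\end{prop}

\begin{proof}
We use the construction of these measures in \cite{CL,Gub}. Take a semipositive metric on $H$ given by a formal model $(\mathcal X,\mathcal L)$ with reduced special fiber. Its measure is $\nu=\sum_E(\mathcal L^N\cdot E)\,\delta_{x_E}$. Here $E$ runs over the components of the special fiber, and the points $x_E$ are divisorial. If $\nu_n$ is the measure of the pullback of this metric by $f^n$, then $d^{-n}\nu_n$ converges to the measure of the canonical metric.

Compute $\nu_n$ on a model with reduced special fiber that maps to $\mathcal X$ by an extension of $f^n$. By the projection formula, a component $E'$ carries no mass unless it dominates some $E$. In that case its mass is $\deg(E'/E)\,(\mathcal L^N\cdot E)$. The residual degree $\deg(E'/E)$ is at most the local degree of $f^n$ at $x_{E'}$. Thus $\nu_n\le(f^n)^*\nu$. Both measures have total mass $d^nH^N$, so they are equal, and Theorem~A applies.
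\end{proof}

\section{One-sided shifts}
\label{Sec: one-sided}

In this section we prove Theorems~B and~C. We begin with the isomorphism criterion that we need.

\subsection{The criterion of Hoffman and Rudolph}

Let $T$ be an almost everywhere defined map that preserves a Borel probability measure on a compact metric space $(Z,\dist)$. Suppose that almost every point has $r\ge2$ preimages, each of conditional probability $1/r$, and that the entropy is $\log r$. Set $c_0=0$ and
\begin{equation}
\label{Eq: tree distance}
c_n(y,y')=\min_\iota\frac1r\sum_{x\in T^{-1}(y)}\big[\dist(x,\iota x)+c_{n-1}(x,\iota x)\big],
\end{equation}
where $\iota$ runs over the bijections $T^{-1}(y)\to T^{-1}(y')$. Thus $c_n/n$ is the least average distance between matched points, over all isomorphisms between the trees of preimages of depth $n$.

\begin{thm}[Hoffman--Rudolph {\cite[Thm.~5.5]{HR}}; see {\cite[\S3]{HH}}]
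\label{Thm: HR}
Suppose that for every $\varepsilon>0$ and all large $n$ there is a set $G$ of measure greater than $1-\varepsilon$ with $c_n(y,y')<\varepsilon n$ for all $y,y'\in G$. Then $T$ is isomorphic to the uniform one-sided shift on $r$ symbols.
\end{thm}

\subsection{The proof of Theorem~B}

The conditional probability \eqref{Eq: conditional} is preserved by isomorphisms. For the uniform shift it equals $1/r$, so the condition $m_f=d/r$ is necessary.

Conversely, suppose that $m_f=d/r$ almost everywhere. By Theorem~A the system is Bernoulli of entropy $\log r$. If $r=1$ it is trivial, so assume that $r\ge2$. Shrink $\Sigma$ to a completely invariant Borel set of full measure on which $m_f\circ\Phi=d/r$. Every point of $\Phi(\Sigma)$ then has exactly $r$ preimages, all in $\Phi(\Sigma)$. Fix a metric on $Z$.

Let $\omega,\omega'\in\Sigma$. The $d$ pairs $(\Phi(a\omega),\Phi(a\omega'))$ are the edges of a bipartite multigraph between the fibers over $\Phi(\omega)$ and $\Phi(\omega')$. Every vertex has degree $d/r$. By K\"onig's theorem, the edges split into $d/r$ perfect matchings. The minimum in \eqref{Eq: tree distance} is at most the average over these matchings, so
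\[
c_n(\Phi(\omega),\Phi(\omega'))\le\frac1d\sum_{a\in A}\big[\dist(\Phi(a\omega),\Phi(a\omega'))+c_{n-1}(\Phi(a\omega),\Phi(a\omega'))\big].
\]
Induction and the triangle inequality give
\[
c_n(\Phi(\omega),\Phi(\omega'))\le e_n(\omega)+e_n(\omega'),
\]
where
\[
e_n(\omega)=\sum_{i=1}^nd^{-i}\sum_{|w|=i}\dist(\Phi(w\omega),z_w).
\]
By Proposition~\ref{Prop: coding}(1) and dominated convergence,
\[
\int e_n\,d\beta=\sum_{i=1}^n\int\dist(\Phi(\omega),z_{\omega|i})\,d\beta(\omega)=o(n).
\]
For all large $n$, the set $\{\omega\in\Sigma:e_n(\omega)<\varepsilon n/2\}$ therefore has measure greater than $1-\varepsilon$. Its image $G$ under $\Phi$ is an analytic subset of $Z$, hence measurable, and $\mu_f(G)>1-\varepsilon$. Theorem~\ref{Thm: HR} finishes the proof. \qed

\begin{remark}
If $f$ is separable and $\mu_f$ is carried by $X(k)$, then $m_f=1$ almost everywhere, by Remark~\ref{Rem: subvarieties}. So $f$ is isomorphic to the uniform shift on $d$ symbols. According to \cite{FR2}, this applies to every rational function with positive Lyapunov exponent, tame or not.
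\end{remark}

\subsection{Tame rational functions}
\label{Sec: tame}

Let $\mathbf H$ be the complement of $\PP^1(k)$ in the Berkovich line, with its length metric. A rational function $f$ is \textbf{affine Bernoulli} if there are closed segments $I,I_1,\dots,I_r\subset\mathbf H$, with $r\ge2$, such that
\[
f^{-1}(I)=I_1\cup\dots\cup I_r\subset I
\]
and each $f:I_j\to I$ is an affine bijection of slope $d_j\ge2$ in absolute value. We use two results of Favre and Rivera-Letelier.

\begin{thm}[{\cite[Th\'eor\`eme~E]{FR1}} and \cite{FR2}]
\label{Thm: rigidity}
Let $f\in k(z)$ have degree at least~2. The measure $\mu_f$ has an atom if and only if $f$ has potential good reduction, and it is then a point mass. If $\mu_f$ has no atom and charges a segment of $\mathbf H$, then $f$ is affine Bernoulli.
\end{thm}

\begin{proof}[Proof of Theorem~C]
There is nothing to prove when $f$ has potential good reduction. Assume that it does not, so that $\mu_f$ has no atoms.

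Suppose first that $f$ is affine Bernoulli. Pulling back a type~II point of $I$ shows that $\mu_f$ is carried by $I$. Distinct segments $I_j$ have disjoint interiors, and $m_f=d_j$ at all but finitely many points of $I_j$. By \eqref{Eq: conditional}, the itinerary of a random point with respect to the $I_j$ is a sequence of independent symbols with weights $d_j/d$. The inverse branches $I\to I_j$ are contractions, so the itinerary determines the point. This gives the required isomorphism.

In the remaining case, $\mu_f$ charges no segment of $\mathbf H$, by Theorem~\ref{Thm: rigidity}. A finite subtree is a countable union of such segments together with finitely many points. Since $f$ is tame, $m_f=1$ almost everywhere, and Theorem~B applies.
\end{proof}

\section{Examples}
\label{Sec: Examples}

We finish with the two examples that prove Theorem~D. In a one-sided Bernoulli shift, almost all points have the same number of preimages of positive conditional probability. By \eqref{Eq: conditional}, it suffices to find maps for which the number of distinct preimages is not almost everywhere constant.

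\subsection{A wild polynomial}

Suppose that $k$ has residue characteristic $p>0$. Choose $c\in k^\times$ with $|p|\le|c|<1$, and normalize the valuation by $v(c)=1$. Choose $\epsilon\in k$ with $v(\epsilon)=1-p^{-2}$, and set
\[
h(u)=c^{-1}(u^p-\epsilon u)(u-1),\qquad f(z)=h(z^p).
\]
A point of the closed Berkovich unit disk has \textbf{depth} $\rho$ if its diameter is $|c|^\rho$. Let $W$ be the set of points of depth at most $1/(p-1)$. It is closed, and it contains the Gauss point.

The preimage of the unit disk under $h$ consists of the two disks $E_0=\{v(u)\ge1/p\}$ and $E_1=\{v(u-1)\ge1\}$. On $E_1$ the map $h$ is an isomorphism, and it lowers depth by~1. On $E_0$ it has degree $p$. For a classical point $a\in E_0$, write $c\,(h(a+T)-h(a))=\sum b_iT^i$. Modulo $p$, this polynomial is
\[
T^{p+1}+(a-1)T^p-\epsilon T^2+(a^p-2a\epsilon+\epsilon)T .
\]
Hence $b_p$ and $b_{p+1}$ are units, $v(b_1)=v(\epsilon)$, and $v(b_i)\ge v(\epsilon)$ for $1<i<p$. So $h$ sends a point of $E_0$ of depth $t$ to a point of depth $\min\{pt,\,v(\epsilon)+t\}-1$. The local degree is $p$ if $t\le(p+1)/p^2$, and it is $1$ otherwise. Finally, since $v(p)\ge1$, a point of depth $t\le p/(p-1)$ has a single preimage under $z\mapsto z^p$, of depth $t/p$.

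Let $B_0$ and $B_1$ be the preimages of $E_0$ and $E_1$ under $z\mapsto z^p$. The fiber of $f$ over a point $y\in W$ of depth $\rho$ then consists of:
\begin{itemize}
\item one point of $B_1$, of local degree $p$ and depth $(\rho+1)/p$;
\item if $\rho\le1/p$, one point of $B_0$, of local degree $p^2$ and depth $(\rho+1)/p^2$;
\item if $\rho>1/p$, a further $p$ points of $B_0$, of local degree $p$ and depth $(\rho+p^{-2})/p$.
\end{itemize}
All these points lie in $W$ and have positive depth. So $\mu_f$ is carried by the points of $W$ of positive depth.

Almost every point of $B_1$ therefore has depth greater than $1/p$, and it has $p+1$ preimages. The set $B_1$ has measure $1/(p+1)$. On the other hand, a preimage in $B_0$ has depth
\[
\max\big\{(\rho+1)/p^2,\ (\rho+p^{-2})/p\big\}.
\]
This is a contraction in $\rho$, with fixed point $1/(p^2-1)<1/p$. For large $n$, a point of $W$ whose first $n$ iterates lie in $B_0$ has depth less than $1/p$, and so it has 2 preimages. Such points form a set of measure $(p/(p+1))^n>0$. This proves Theorem~D(1).

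\subsection{A skew product}

Now let $k$ be arbitrary, and fix $t\in k$ with $0<|t|<1$. On $\PP^1\times\PP^1$, consider
\[
f(z,w)=\Big(u,\ \frac{w^4+tu}{1-u+uw^2}\Big),\qquad\text{where } u=\frac{z(z-1)}{t^2}.
\]
Here $d=8$. The second coordinate of $f^n$ has degree $4^n$ in $w$, and its degree $e_n$ in $z$ satisfies $e_{n+1}\le4e_n+2^{n+1}$. Thus $\delta_n=O(4^n)$, and $f$ has large topological degree.

Let $D_0$ and $D_1$ be the closed Berkovich disks of radius $|t|^2$ about $0$ and $1$. The map $z\mapsto u$ sends each of them isomorphically onto the unit disk. For $\zeta\in D_0\cup D_1$ and $0\le s\le1/2$, let $[\zeta,s]$ be the point defined by the seminorm
\[
\sum a_i(z)w^i\longmapsto\max_i|a_i(\zeta)|\,|t|^{si}.
\]
These points form a compact set $W$, and some of them are divisorial.

We compute the fiber over $[\zeta,s]$. The point $\zeta$ has two preimages $\zeta_0\in D_0$ and $\zeta_1\in D_1$, with the same completed residue field as $\zeta$. Over each $\zeta_i$, the second coordinate of $f$ has degree 4 in $w$.
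\begin{itemize}
\item If $\zeta\in D_0$, then $|u|\le|t|^2$. At $[\zeta_i,s/4]$, the second coordinate is $w^4$, up to a factor whose distance from $1$ is less than $1$. The fiber consists of these two points, each of local degree 4.
\item If $\zeta\in D_1$, then $|1-u|\le|t|^2$. For $s<1/2$, the second coordinate is $w^2$ at $[\zeta_i,s/2]$ and $t/w^2$ at $[\zeta_i,(1-s)/2]$, in the same sense. The fiber consists of these four points, each of local degree 2. For $s=1/2$ they merge into the two points $[\zeta_i,1/4]$.
\end{itemize}
In particular, $f^{-1}(W)\subset W$, so $\mu_f$ is carried by $W$.

The points over $D_0$ form a set of measure $1/2$, and each has 2 preimages. The points over $D_1$ whose images lie over $D_0$ form a set of measure $1/4$. They have $s\le1/8$, so each has 4 preimages. This proves Theorem~D(2).

\end{document}
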